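\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\otau}{\overline\tau}
\newcommand{\nin}{\noindent}
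\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A short proof that the wedge domains of a\\
non-compactly causal symmetric space coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neeb and \'Olafsson attach several wedge domains to an Euler element whose
flow fixes the base point of a reductive non-compactly causal symmetric
space. They show that the polar wedge domain, the KMS wedge domain and a real
form of the tube domain all equal one connected component of the positivity
domain. We give a short proof of this theorem, for arbitrary invariant cones,
from the definitions and the basic theory of symmetric spaces. No structure
theory of causal spaces or invariant cones is assumed. The proof also shows
that the positivity domain has no other components.
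\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

The Rindler wedge $\{x_1>|x_0|\}$ in Minkowski space is a basic localization
region of Algebraic Quantum Field Theory. It can be recovered from the boosts
preserving it in several ways: as the set where their flow is future
timelike, by analytic continuation of the orbits, or by a polar
decomposition. Neeb and \'Olafsson transferred these descriptions to
compactly causal symmetric spaces in \cite{NO23a} and to non-compactly causal
(ncc) ones in \cite{NO23b}. Our aim is a short proof of the main theorem
of~\cite{NO23b}.

The infinitesimal datum is a {\it modular ncc symmetric Lie algebra}
$(\g,\tau,C,h)$. Here $\g$ is a real reductive Lie algebra with center $\fz$,
and $\tau$ is an involution with eigenspaces $\fh=\g^\tau$ and
$\fq=\g^{-\tau}$. The closed convex cone $C\subseteq\fq$ is pointed,
generating and invariant under $\Inn(\fh)=\langle e^{\ad\fh}\rangle$, and each
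$y$ in its interior $C^\circ$ is {\it hyperbolic}, i.e., $\ad y$ is
diagonalizable over $\R$. Finally, $h\in\fh$ is an {\it Euler element}, i.e.,
$\ad h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$, and the
involution $\tau_h=e^{\pi i\ad h}$ satisfies $\tau_h(C)=-C$.

Let $G_\C=\fz_\C\times G_\C'$, where $G'_\C$ is a connected complex Lie group
with Lie algebra $[\g,\g]_\C$. We assume that $\tau$ and the conjugation
$\sigma$ of $\g_\C$ with respect to $\g$ integrate to $G_\C$. Let
$G=\langle\exp\g\rangle$, let $H_\C\subseteq G_\C^\tau$ be an open
$\sigma$-invariant subgroup, and assume that $H=G\cap H_\C$ preserves $C$. Put
\[ M=G/H\subseteq M_\C=G_\C/H_\C,\qquad o=eH_\C,\qquad \Exp(x)=\exp(x).o. \]
On $M_\C$ we have the {\it modular flow} $\alpha_z(m)=\exp(zh).m$, $z\in\C$,
the map $\kappa_h=\alpha_{-\pi i/2}$, and the antiholomorphic involution
$\otau_h=\alpha_{\pi i}\circ\sigma$. The following sets are to be compared.
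\begin{itemize}
\item The {\it positivity domain} consists of the points $g.o\in M$ at which
the velocity of the modular flow lies in $g.C^\circ$, that is,
\[ W_M^+(h)=\{g.o : g\in G,\ \Ad(g)^{-1}h\in\fh+C^\circ\}. \]
\item The {\it tube domain} is $\cT_M=G.\Exp(iC^\pi)$, and $\cT_M^{\otau_h}$
is its set of $\otau_h$-fixed points. To define $C^\pi$, take a Cartan
involution $\theta$ commuting with $\tau$ and a maximal abelian subspace
$\fa\subseteq\fq^{-\theta}$. A root of $\fa$ is {\it compact} if its root
space lies in $\g^{\tau\theta}$. Then $C^\pi$ consists of the
$\Inn(\fh)$-conjugates of those $y\in C^\circ\cap\fa$ for which
$|\beta(y)|<\pi/2$ for all compact roots $\beta$ and $|\beta(y)|<\pi$ for all
other roots. By (F1) and (F2) below, it does not depend on $\theta$ or $\fa$.
\item The {\it KMS wedge domain} is
\[ W_M^{\rm KMS}(h)=\{m\in M:\alpha_z(m)\in\cT_M\text{ for }
0<\operatorname{Im}z<\pi\}. \]
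\item The {\it polar wedge domain} is
$W_M(h)=G^h_e.\Exp\big((C_++C_-)^\pi\big)$, where
$C_\pm=(\pm C)\cap\g_{\pm1}(h)$ and
\[ (C_++C_-)^\pi=\{x_++x_- : x_\pm\in C_\pm^\circ,\ x_+-x_-\in C^\pi\}. \]
\end{itemize}

\begin{thm}\label{thm:main}
In this setting,
\[ W_M^+(h)=W_M^{\rm KMS}(h)=\kappa_h\big(\cT_M^{\otau_h}\big)=W_M(h). \]
In particular, this subset of $M$ is open and connected.
\end{thm}

This contains \cite[(1.7), Thms.~6.5 and 7.1]{NO23b}, where a connected
component of $W_M^+(h)$ stands in place of $W_M^+(h)$.\footnote{Our sign in
$\kappa_h$ is that of \cite[(1.7)]{NO23b}. Section~6 of that paper works with
the opposite sign and accordingly writes $\kappa_h^{-1}$.}
The hypotheses (GP) and (Eff) of that paper lead to the special case where
$G=\fz\times\Inn([\g,\g])$ and $G_\C$ is its universal complexification. See
Remark~\ref{rem:H} for a second way in which $H$ is specified there.

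The proof in \cite{NO23b} decomposes $\g$ into irreducible ideals. It passes
to the maximal cone by means of the classification and extension theorems for
invariant cones and a result of Oeh, and it reduces to two-dimensional de
Sitter space by strongly orthogonal roots and Jordan algebras. The positivity
domain is treated by showing that a real crown domain is open and closed in
$\Ad(G)h\cap(\fh+C^\circ)$, which uses the differentials of polar maps and
the characteristic function of the cone; see also \cite{MNO23}. Later,
Morinelli, Neeb and \'Olafsson \cite[\S\S 7, 8]{MNO24} proved that $W_M^+(h)$
is connected and equals the KMS domain when $\g$ is simple, $G$ is adjoint
and $C$ is maximal. Their work uses in addition the geometry of a flag
manifold. It also covers flows without fixed points, which we do not treat.

We need none of these tools, for three reasons.
\begin{itemize}
\item The required subalgebra $\fsl_2(\R)^r$ is obtained by diagonalizing
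some commuting symmetric operators (Lemma~\ref{lem:frame}).
\item Two elementary positivity properties, shared by all the cones $C$,
replace the comparison with minimal and maximal cones (Lemma~\ref{lem:cone}).
\item Every element of $\Ad(G)h\cap(\fh+C^\circ)$ can be conjugated directly
into $\fsl_2(\R)^r$ (Proposition~\ref{prop:normal}). Thus no set has to be
proved open or closed.
\end{itemize}

Several ideas are taken from earlier work, although we give all proofs. The
existence of the causal Euler element $h_c$ of Section~\ref{sec:2} is
classical (\cite{Ol91,HO97}), and the averaging argument is that of
\cite[Lemma~1.3.5]{HO97}. The subalgebra of Section~\ref{sec:3} is the one
usually built from strongly orthogonal roots or a Jordan frame, and the
strategy of reducing to it comes from \cite{NO23b}. In Section~\ref{sec:4} we
identify the last three sets in Theorem~\ref{thm:main}. The use of the crown
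of $G/K$ there follows \cite{AG90,GK02} and
\cite[Prop.~4.7, Thms.~5.4 and 6.1]{NO23b}. Section~\ref{sec:5} deals with
the positivity domain. The idea of first conjugating into $h_c+\g_1(h_c)$ is
from \cite[\S 7]{MNO24}; here this step rests on a single linear inequality.

\medskip
\nin{\bf Notation and standard facts:}
We write $\g_\lambda(x)=\ker(\ad x-\lambda)$. The stabilizer of $x\in\g$ in
$G$ is $G^x$, its identity component is $G^x_e$, and interiors of cones are
taken in their span. Cartan involutions $\theta$ are required to be $-1$ on
$\fz$. We put $\fk=\g^\theta$, $\fp=\g^{-\theta}$, $\fh_\fk=\fh\cap\fk$ and
so on, $K=\langle\exp\fk\rangle$ and $H_K=\langle\exp\fh_\fk\rangle$. Let $B$
be the Killing form of $[\g,\g]$, extended orthogonally by a scalar product
on $\fz$. For the scalar product $\langle u,v\rangle=-B(u,\theta v)$, the
operators in $\ad\fp$ are symmetric and those in $\ad\fk$ are skew-symmetric.
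We use the following facts.
\begin{itemize}
\item[(F1)] Cartan involutions commuting with $\tau$ exist and are conjugate
under $\Inn(\fh)$. For each of them, every hyperbolic element of $\fh$ or of
$\fq$ is $\Inn(\fh)$-conjugate to an element of $\fp$
(\cite[Ch.~IV, \S 2]{Lo69}, \cite[Prop.~I.5, Cor.~II.9]{KN96}).
\item[(F2)] Let $\rho$ be an involution of $\g$ commuting with $\theta$, let
$U=\langle\exp\fk^\rho\rangle$, and let $\fc$ be maximal abelian in
$\fm=\fp^{-\rho}$ or $\fm=\fk^{-\rho}$. Then $U$ is compact,
$\fm=\Ad(U)\fc$, and $\fc$ is the centralizer in $\fm$ of each element of a
dense subset of $\fc$. If $\fm=\fk^{-\rho}$, then $K=U\exp(\fc)U$
(\cite[Ch.~V, \S 6]{Hel78}).
\item[(F3)] The map $\fp\times K\to G$, $(p,k)\mapsto\exp(p)k$, is bijective,
and $G$ has the Iwasawa decomposition $G=KAN$ (\cite[Ch.~VI]{Hel78}).
\end{itemize}

\section{The causal Euler element}\label{sec:2}

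In this section we construct a second Euler element $h_c$ and use it to
describe $C^\pi$ without roots.

The ideal $\fl=\fq+[\fq,\fq]$ has a $\tau$-invariant complementary ideal
$\fj$. It lies in $\fh$, so $\langle\exp\fj_\C\rangle$ acts trivially on
$M_\C$. None of our sets changes if we replace $\g$ by $\fl$, $G_\C$ by
$\langle\exp\fl_\C\rangle$, and $h$ by its $\fl$-component. We therefore
assume that
\[ \g=\fq+[\fq,\fq],\quad\text{and hence}\quad \fz\subseteq\fq. \]
By (F1) we can fix a Cartan involution $\theta$ commuting with $\tau$ such
that $h\in\fp$. Then $\tau,\theta,\tau_h$ commute, and (F1) also gives
\begin{equation}\label{eq:thetaC}
C^\circ=\Inn(\fh)(C^\circ\cap\fp),\quad\text{so that}\quad
-\theta(C^\circ)=C^\circ .
\end{equation}
Averaging a point of $C^\circ\cap\fp$ over the compact group generated by
$\Ad(H_K)$ and $-\tau_h$, we obtain an element
\[ c\in C^\circ\cap\fp\quad\text{with}\quad[c,\fh_\fk]=0\quad\text{and}\quad
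\tau_h(c)=-c. \]

\begin{lem}\label{lem:cent}
For $y\in C^\circ\cap\fp$ we have
$\ker(\ad y)\subseteq\g^{\tau\theta}=\fh_\fk+\fq_\fp$, with equality
for $y=c$.
\end{lem}

\begin{proof}
The kernel is invariant under $\tau$ and $\theta$, so we must show that an
element $u$ of it vanishes if it lies in $\fq_\fk$ or in $\fh_\fp$.

If $u\in\fq_\fk$, then $y$ and $y+\varepsilon u$ are commuting hyperbolic
elements for small $\varepsilon>0$. Hence the skew-symmetric operator $\ad u$
is diagonalizable over $\R$, and $u\in\fz\cap\fk=0$.

If $u\in\fh_\fp$, then $e^{\R\ad u}$ preserves $C\cap(y-C)$, which is a
compact neighborhood of $y/2$ in $\fq$. Hence the symmetric operator $\ad u$
vanishes on $\fq$. As $\fq$ generates $\g$, we get $u\in\fz\cap\fh=0$.

Finally, $[c,\fq_\fp]\subseteq\fh_\fk$ and
$B([c,\fq_\fp],\fh_\fk)=B(\fq_\fp,[c,\fh_\fk])=0$ imply $[c,\fq_\fp]=0$.
\end{proof}

\begin{lem}[Causal Euler element]\label{lem:hc}
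There is an Euler element $h_c\in\fq_\fp$ with $\tau_h(h_c)=-h_c$ and
$\tau_{h_c}=\tau\theta$ such that the following hold:
\begin{itemize}
\item[\rm(a)] For every $y\in C^\circ\cap\fp$, the operator $\ad y$ is
positive definite on $\fn:=\g_1(h_c)$.
\item[\rm(b)] $C^\pi=\Inn(\fh)\big(C^\circ\cap(\frac\pi2h_c+\Omega)\big)$,
where $\Omega:=\{w\in\fp:\|\ad w\|<\frac\pi2\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\fn$ be the sum of the eigenspaces of $\ad c$ with positive eigenvalue.
Lemma~\ref{lem:cent} gives $\fn\oplus\theta\fn=\g^{-\tau\theta}$. Hence
$[\fn,\theta\fn]\subseteq\g^{\tau\theta}$ and
$[\fn,\fn]\subseteq\fn\cap\g^{\tau\theta}=0$, so that
$\g=\theta\fn\oplus\g^{\tau\theta}\oplus\fn$ is a $3$-grading. The
corresponding derivation vanishes on $\fz$, so it equals $\ad h_c$ for a
unique $h_c\in[\g,\g]$, and $\tau_{h_c}=\tau\theta$. Each of
$\tau,\theta,\tau_h$ maps $c$ to $-c$, hence reverses the grading and maps
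$h_c$ to $-h_c$.

(a) Any $y\in C^\circ\cap\fp$ lies in $\g_0(h_c)$. So $\ad y$ restricts to a
symmetric operator on $\fn$, which is invertible by Lemma~\ref{lem:cent}. It
is positive definite for $y=c$, and $C^\circ\cap\fp$ is connected.

(b) Let $\fa\subseteq\fq_\fp$ be maximal abelian. It contains $h_c$ because
$[h_c,\fq_\fp]=0$. The compact roots are those with $\beta(h_c)=0$, and up to
sign the others satisfy $\beta(h_c)=1$. For $y\in C^\circ\cap\fa$ and
$\beta(h_c)=1$ we have $\beta(y)>0$ by (a). The inequalities defining $C^\pi$
therefore say that $|\beta(y-\frac\pi2h_c)|<\frac\pi2$ for all roots $\beta$,
i.e., that $y\in\frac\pi2h_c+\Omega$. It remains to note that
$\fq_\fp=\Ad(H_K)\fa$ and that $H_K$ preserves $h_c$ and $\Omega$.
\end{proof}

\section{The subalgebra $\fsl_2(\R)^r$}\label{sec:3}

We now place $h$, $h_c$ and $c$ in a sum of commuting copies of $\fsl_2(\R)$,
and we relate this subalgebra to the cone.

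\begin{lem}\label{lem:frame}
There are pairwise commuting subalgebras $\fs_1,\dots,\fs_r\cong\fsl_2(\R)$
with bases $h_j\in\fh_\fp$, $x_j\in\fq_\fk$, $y_j\in\fq_\fp$ such that
\begin{equation}\label{eq:rel}
[h_j,y_j]=x_j,\qquad[h_j,x_j]=y_j,\qquad[x_j,y_j]=h_j,
\end{equation}
and the following hold:
\begin{itemize}
\item[\rm(a)] $\fb=\sum_j\R y_j$ is maximal abelian in $\fp^{-\tau_h}$, and
$\ft=\sum_j\R x_j$ is maximal abelian in $\fk^{-\tau_h}$.
\item[\rm(b)] $h=\sum_jh_j$, $h_c=\sum_jy_j$, and $c=\sum_jc_jy_j$ with all
$c_j>0$.
\item[\rm(c)] $n_j:=h_j-x_j$ lies in $\fn$ and satisfies $[y_j,n_j]=n_j$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a maximal abelian subspace $\fb\subseteq\fp^{-\tau_h}$ containing $c$
and $h_c$. By Lemma~\ref{lem:cent} it lies in $\fq_\fp$. On
$\g^{-\tau_h}=\g_1(h)+\g_{-1}(h)$, the map $J=\ad h$ satisfies $J^2=1$ and
$[Ju,Jv]=-[u,v]$, and it exchanges $\fp^{-\tau_h}$ and $\fk^{-\tau_h}$. Hence
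$\ft:=[h,\fb]\subseteq\fq_\fk$ is maximal abelian in $\fk^{-\tau_h}$. For
elements $y,y',y_j,\dots$ of $\fb$ we abbreviate $Y=\ad y$, $Y'=\ad y'$,
$Y_j=\ad y_j$ and so on.

\smallskip
\nin{\bf Step 1:} {\it The operators $YY'$ preserve $\ft$.}
The elements $Y^2h$ and $Y^4h$ are fixed by $\tau_h$, so they commute with
$h$. Applying $Y^2$ to $[h,Y^2h]=0$ therefore gives $[Yh,Y^3h]=0$. Here
$Yh=-Jy\in\ft$ and $Y^3h\in\fk^{-\tau_h}$. By (F2), $Y^3h\in\ft$ for a dense
set of $y\in\fb$, and hence for all $y$. Polarization yields $YY'Y''h\in\ft$,
which is the claim.

\smallskip
\nin{\bf Step 2:} {\it Diagonalization.}
The operators $YY'$ are symmetric and commute. So $\fb$ has a basis
$y_1,\dots,y_r$ for which the $x_j:=Jy_j=-Y_jh$ are joint eigenvectors. For
$i\ne j$ we get
\[ Y_i^2x_j=Y_iY_jx_i\in\R x_j\cap\R x_i=0, \]
and thus $[y_i,x_j]=0$ because $Y_i$ is symmetric. For the same reason
$Y_j^2x_j=-Y_j^3h\neq0$, and after rescaling $y_j$ we have $Y_j^2x_j=x_j$.
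Put $h_j:=[x_j,y_j]=Y_j^2h$. Then $[h_j,y_j]=Y_j^2x_j=x_j$, and applying
$\ad h$ gives $[h_j,x_j]=y_j$. This proves \eqref{eq:rel}, from which
$[y_j,n_j]=n_j$ follows. The algebras $\fs_j$ commute because their
generators $x_j,y_j$ do.

\smallskip
\nin{\bf Step 3:} {\it The elements $h$, $c$ and $h_c$.}
The element $h-\sum_jh_j\in\fh_\fp$ commutes with all $y_j$, hence with $c$,
and so it vanishes by Lemma~\ref{lem:cent}. Write $c=\sum_jc_jy_j$. Then
$[c,n_j]=c_jn_j$, and $c_j\ne0$ by the same lemma. Replacing $(x_j,y_j)$ by
$(-x_j,-y_j)$ where necessary, we achieve $c_j>0$, and then $n_j\in\fn$. Now
$[h_c,n_j]=n_j$ and $h_c\in\fb$ force $h_c=\sum_jy_j$.
\end{proof}

The inclusion of $\bigoplus_j\fs_j$ integrates to a homomorphism
$\SL_2(\C)^r\to G_\C$. For $s\in\R^r$ we write
\[ x(s)=\sum_js_jx_j,\qquad y(s)=\sum_js_jy_j,\qquad h(s)=\sum_js_jh_j, \]
and we put $I:=(0,\pi)^r$. For $t\in\C$, the relations \eqref{eq:rel} give
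\begin{align}
e^{t\ad x_j}h_j&=\cos t\,h_j-\sin t\,y_j,&
e^{t\ad x_j}y_j&=\cos t\,y_j+\sin t\,h_j,\label{eq:rot}\\
e^{t\ad h_j}y_j&=\cosh t\,y_j+\sinh t\,x_j,&
e^{t\ad h_j}x_j&=\cosh t\,x_j+\sinh t\,y_j,\label{eq:boost}\\
e^{t\ad y_j}h_j&=\cosh t\,h_j-\sinh t\,x_j.\label{eq:third}
\end{align}

\begin{lem}\label{lem:cone}
The cone $C$ has the following properties:
\begin{itemize}
\item[\rm(a)] $y(s)\in C^\circ$ whenever all $s_j>0$.
\item[\rm(b)] $B(u,y_j+\lambda x_j)>0$ for all $u\in\fh+C^\circ$, all $j$,
and $-1\le\lambda\le1$.
\item[\rm(c)] $y(I)=\frac\pi2h_c+(\Omega\cap\fb)\subseteq C^\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For every $t\in\R^r$, the invariant convex cone $C^\circ$ contains
\[ \tfrac12\big(e^{\ad h(t)}c+e^{-\ad h(t)}c\big)=\sum_jc_j\cosh(t_j)\,y_j, \]
and $y(s)$ is a positive multiple of such an element.

(b) As $B(\fh,\fq)=0$, we may take $u\in C^\circ$. By \eqref{eq:thetaC} its
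$\fp$-component $u_\fp$ lies in $C^\circ$. Since $[n_j,\theta n_j]=-2y_j$,
Lemma~\ref{lem:hc}(a) shows that
\[ 2B(u,y_j)=-B(u_\fp,[n_j,\theta n_j])=\langle[u_\fp,n_j],n_j\rangle>0. \]
By \eqref{eq:boost} and the invariance of $C^\circ$, we get
$B(u,y_j+\tanh(t)x_j)>0$ for all $t\in\R$. So for $|\lambda|\le1$ the
functional $B(\cdot,y_j+\lambda x_j)$, which is non-zero on $\fq$, is
non-negative on the open subset $C^\circ$. It is therefore positive there.

(c) By \eqref{eq:rot}, all elements $\sum_j\pm y_j$ are conjugate to $h$
under $K$, so their adjoint operators have norm at most $1$. Convexity of the
norm gives $\|\ad y(s)\|\le\max_j|s_j|$, and $[y(s),n_j]=s_jn_j$ gives
equality. This proves the identity in (c). The inclusion follows from (a) and
Lemma~\ref{lem:hc}(b).
\end{proof}

\section{The polar and the KMS wedge domain}\label{sec:4}

In this section we show that the last three sets in Theorem~\ref{thm:main}
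are equal to
\[ W:=G^h_e.\Exp(x(I)). \]

\subsection{Coordinates on the tube domain}

The map $Q(g.o):=\Ad(g)\tau\Ad(g)^{-1}$ is well defined on $M_\C$, and the
fixed algebra of $Q(m)$ in $\g_\C$ is the Lie algebra of the stabilizer of
$m$. For $m_0:=\Exp(\frac{\pi i}2h_c)$ we find
$Q(m_0)=\tau_{h_c}\tau=\theta$. In particular, $K$ fixes $m_0$.

\begin{lem}[cf.\ {\cite[Prop.~4]{AG90}}]\label{lem:crown}
The map
\[ \Phi\colon\fp\times\Omega\to M_\C,\qquad\Phi(p,w)=\exp(p)\exp(iw).m_0, \]
is injective, and its image contains $\cT_M$.
\end{lem}

\begin{proof}
By (F3) the image is $G\exp(i\Omega).m_0$. It contains $\cT_M$ by
Lemma~\ref{lem:hc}(b), since $h_c$ commutes with $\fq_\fp$.

Suppose that $\Phi(p,w)=\Phi(p',w')$. From $\fz\subseteq\fq$ we get
$H_\C\subseteq G'_\C$, so $p+iw$ and $p'+iw'$ have the same
$\fz_\C$-component. We may thus assume that all four elements lie in
$[\g,\g]$. Write $\exp(-p')\exp(p)=k\exp(u)$ with $k\in K$ and
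$u\in\fp\cap[\g,\g]$. Then $\Phi(u,w)=\Phi(0,w'')$ for $w''=\Ad(k)^{-1}w'$.
Applying $Q$, we obtain
\[ e^{\ad u}Ve^{\ad u}=e^{2i\ad w''},\quad\text{where}\quad V:=e^{2i\ad w}. \]
Both $V$ and the right-hand side are unitary operators on $\g_\C$.
Multiplying the equation by its adjoint gives
$Ve^{2\ad u}V^{-1}=e^{-2\ad u}$. Positive operators have unique hermitian
logarithms, so $\ad(Vu)=-\ad u$, and hence $Vu=-u$. As $\|2\ad w\|<\pi$, the
number $-1$ is not an eigenvalue of $V$. Thus $u=0$, and (F3) gives $p=p'$
and $k=e$. Finally, $e^{2i\ad w}=e^{2i\ad w'}$ implies $w=w'$ on taking
principal logarithms.
\end{proof}

\subsection{Comparison of the domains}

\begin{prop}\label{prop:three}
$W=W_M(h)=W_M^{\rm KMS}(h)=\kappa_h\big(\cT_M^{\otau_h}\big)$.
\end{prop}

\begin{proof}
We show that both $W_M(h)$ and $W_M^{\rm KMS}(h)$ contain $W$ and are
contained in $\kappa_h(\cT_M^{\otau_h})$, and that this last set is contained
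in $W$.

\smallskip
\nin{\bf Step 1:} $W\subseteq W_M(h)$.
The eigenprojection of $\fq$ onto $\fq\cap\g_{\pm1}(h)$ is
$\lim_{t\to\infty}e^{-t}e^{\pm t\ad h}$. It therefore maps $C$ into
$\pm C_\pm$ and, being open, maps $C^\circ$ into $\pm C_\pm^\circ$. For
$s\in I$ we can thus write $y(s)=x_+-x_-$ with $x_\pm\in C_\pm^\circ$. As
$y(s)\in C^\pi$, the element $x(s)=[h,y(s)]=x_++x_-$ lies in $(C_++C_-)^\pi$.

\smallskip
\nin{\bf Step 2:} $W\subseteq W_M^{\rm KMS}(h)$.
Since $\cT_M$ is $G$-invariant and $G^h$ commutes with the flow, it suffices
to show that $\alpha_{it}(\Exp x(s))\in\cT_M$ for $s\in I$ and $0<t<\pi$.
Define $u\in(0,\frac\pi2]^r$ by $\sin u_j=\sin s_j\sin t$. Then there is a
$\varphi\in\R^r$ with
\[ (\cos s_j,\ \sin s_j\cos t)=\cos u_j\,(\cos\varphi_j,\ \sin\varphi_j), \]
because the left-hand side has length $\cos u_j$. By
\eqref{eq:rot}--\eqref{eq:third}, both $\exp(ith)\exp(x(s))$ and
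$\exp(x(\varphi))\exp(iy(u))$ map $h$ to
\[ \sum_j\big(\cos s_j\,h_j-\sin s_j\cos t\,y_j-i\sin s_j\sin t\,x_j\big). \]
The centralizer of $h$ in $\SL_2(\C)^r$ is $\exp(\sum_j\C h_j)$, and it fixes
$o$. With Lemma~\ref{lem:cone}(c) we conclude that
\[ \alpha_{it}(\Exp x(s))=\exp(x(\varphi)).\Exp(iy(u))\in\cT_M. \]

\nin{\bf Step 3:} $W_M(h)\cup W_M^{\rm KMS}(h)\subseteq\kappa_h(\cT_M^{\otau_h})$.
For every $m\in M$, the point $\kappa_h^{-1}(m)=\alpha_{\pi i/2}(m)$ is fixed
by $\otau_h$, because $\sigma\alpha_z=\alpha_{\bar z}\sigma$. For
$m\in W_M^{\rm KMS}(h)$ it lies in $\cT_M$ by definition. For
$m=g.\Exp(x_++x_-)\in W_M(h)$ it equals $g.\Exp(i(x_+-x_-))$, which also lies
in $\cT_M$.

\smallskip
\nin{\bf Step 4:} $\kappa_h(\cT_M^{\otau_h})\subseteq W$.
From $\tau_h(h_c)=-h_c$ we get $\otau_h(m_0)=m_0$, and hence
$\otau_h(\Phi(p,w))=\Phi(\tau_hp,-\tau_hw)$. By Lemma~\ref{lem:crown}, each
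$m\in\cT_M^{\otau_h}$ is therefore of the form $\Phi(p,w)$ with
$p\in\g_0(h)$ and $w\in\Omega\cap\fp^{-\tau_h}$. By (F2), $w$ is conjugate
under $K\cap G^h_e$ to an element of $\Omega\cap\fb$. Lemma~\ref{lem:cone}(c)
now gives
\[ m\in G^h_e\exp(i(\Omega\cap\fb)).m_0=G^h_e.\Exp(iy(I)). \]
By \eqref{eq:boost} we have $\kappa_h(\Exp(iy(s)))=\Exp(x(s))$, so
$\kappa_h(m)\in W$.
\end{proof}

\section{The positivity domain}\label{sec:5}

It remains to determine $W_M^+(h)$. This is a question about the adjoint
orbit of $h$, and we answer it by a normal form.

\begin{prop}[Normal form]\label{prop:normal}
We have
\[ \Ad(G)h\cap(\fh+C^\circ)=\Inn(\fh)\big\{e^{-\ad x(s)}h:s\in I\big\}. \]
\end{prop}

\begin{proof}
By \eqref{eq:rot},
\begin{equation}\label{eq:nf}
e^{-\ad x(s)}h=\sum_j(\cos s_j\,h_j+\sin s_j\,y_j),
\end{equation}
so ``$\supseteq$'' follows from Lemma~\ref{lem:cone}(a). Conversely, let $h'$
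belong to the left-hand side. We are free to replace $h'$ by its
$\Inn(\fh)$-conjugates.

\smallskip
\nin{\bf Step 1:} {\it We may assume that $h'=e^{\ad x(\varphi)}(h_c+v)$ with
$\varphi\in\R^r$ and $v\in\fn$.}
For $s=(\frac\pi2,\dots,\frac\pi2)$, the automorphism $e^{-\ad x(s)}$
preserves $\fk$, fixes $\ft$ and maps $h$ to $h_c$. So $h'\in\Ad(G)h_c$, and
by Lemma~\ref{lem:frame}(a), $\ft$ is maximal abelian in
$\fk^{-\tau_{h_c}}=\fq_\fk$. Choose an Iwasawa decomposition for which $h_c$
lies in the closed positive chamber. Then $\Ad(AN)h_c\subseteq h_c+\fn$, and
(F2) gives $G=H_K\exp(\ft)H_KAN$. As $H_K$ preserves $h_c+\fn$, the claim
follows.

\smallskip
\nin{\bf Step 2:} {\it We may assume that $h'\in h_c+\fn$.}
We apply Lemma~\ref{lem:cone}(b) with $\lambda=\sin\varphi_j$. By
\eqref{eq:rot},
\[ e^{-\ad x(\varphi)}(y_j+\sin\varphi_j\,x_j)
=\cos\varphi_j\,y_j-\sin\varphi_j\,n_j. \]
Since $\fn$ is $B$-orthogonal to $\g_0(h_c)+\fn$, the unknown $v$ drops out:
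\[ 0<B(h',y_j+\sin\varphi_j\,x_j)=\cos\varphi_j\,B(h_c,y_j). \]
The $\fs_j$ are mutually orthogonal, so $B(h_c,y_j)=B(y_j,y_j)>0$. Hence
$\cos\varphi_j>0$ for all $j$, and there is an $a\in\R^r$ with
$\sinh a_j=\tan\varphi_j$ and $\cosh a_j=1/\cos\varphi_j$. Then
\[ e^{\ad x(\varphi)}n_j=\cos\varphi_j\,h_j-\sin\varphi_j\,y_j-x_j
=\cos\varphi_j\cdot e^{\ad h(a)}n_j . \]
So the $j$th component of $\exp(-h(a))\exp(x(\varphi))\in\SL_2(\R)^r$ lies in
the normalizer $\pm\exp(\R y_j)\exp(\R n_j)$ of $\R n_j$. This group preserves
$h_c+\fn$, because $\pm\exp(\R y_j)$ fixes $h_c$ and $n_j\in\fn$. Therefore
$e^{-\ad h(a)}h'\in h_c+\fn$.

\smallskip
\nin{\bf Step 3:} {\it Reduction to \eqref{eq:nf}.}
Let $h'=h_c+v$ with $v\in\fn$. The map $\fn\to\fq_\fk$, $v\mapsto v+\theta v$,
is injective and $H_K$-equivariant, and it sends $n_j$ to $-2x_j$. Since
$\fq_\fk=\Ad(H_K)\ft$, we may assume that $v=\sum_j\lambda_jn_j$, so that
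\[ h'=\sum_j(\lambda_jh_j+y_j-\lambda_jx_j). \]
From Lemma~\ref{lem:cone}(b) and $B(x_j,x_j)=-B(y_j,y_j)$ we get
\[ 0<B(h',y_j\pm x_j)=(1\pm\lambda_j)B(y_j,y_j). \]
Hence $\lambda_j=\cos s_j$ for some $s\in I$. By \eqref{eq:boost}, a suitable
element of $e^{\R\ad h_j}$ maps $y_j-\cos s_j\,x_j$ to $\sin s_j\,y_j$.
Applying these for all $j$ brings $h'$ into the form \eqref{eq:nf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:normal}, $\Ad(g)^{-1}h\in\fh+C^\circ$ holds if and
only if $g\in G^h\exp(x(I))H_e$. Thus $W_M^+(h)=G^h.W$. By
Proposition~\ref{prop:three}, $W$ equals $W_M^{\rm KMS}(h)$, which by its
definition is invariant under the whole group $G^h$. Hence $W_M^+(h)=W$, and
Proposition~\ref{prop:three} supplies the other equalities. The set
$W_M^+(h)$ is open and $W$ is connected.
\end{proof}

\begin{rem}\label{rem:H}
The comparison of $W_M^+(h)$ with $W_M(h)$ does not involve $M_\C$. In
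\cite[Thm.~7.1]{NO23b} it is stated for causal spaces $G/H$ with
$H=G\cap G^c$, where $G^c\subseteq G_\C^{\sigma\tau}$ is an open subgroup.
This case also follows from Theorem~\ref{thm:main}. Let $\widetilde G_\C$ be
the simply connected covering of $G_\C$, let
$\widetilde G=\langle\exp\g\rangle\subseteq\widetilde G_\C$, and put
\[ \widetilde H=\widetilde G\cap\widetilde G_\C^{\tau}
=\widetilde G\cap\widetilde G_\C^{\sigma\tau}. \]
The fixed group of an involution of a simply connected Lie group is connected
(\cite[Thm.~IV.3.4]{Lo69}). So $\widetilde H$ is mapped into $G\cap G^c=H$,
and in particular it preserves $C$. Theorem~\ref{thm:main} therefore applies
to $\widetilde G/\widetilde H$. The projection onto $G/H$ maps the positivity
domain onto $W_M^+(h)$ and the polar wedge domain onto $W_M(h)$, so these two
sets are equal.
\end{rem}

\end{document}
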